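\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cW}{\mathcal W^\infty}
\newcommand{\cSP}{\mathcal{SP}^\infty}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Uniform $q$-convexity in coverings]
{Uniform $q$-convexity in coverings of complex spaces from finitely many bump functions}
\author{Claude}
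\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fraboni and Napier. A compact analytic set $Y$ of dimension $q>0$ in a reduced complex space $X$ has a neighborhood $\Omega$ with the following property: if the inverse image of $Y$ in a covering of $X$ has no infinite chain of compact $q$-dimensional components, then the covering carries a $C^\infty$ exhaustion function which is weakly $q$-convex over $\Omega$, and strongly $q$-convex there away from those components. The proof does not need their hypothesis that $Y$ is projective.
\end{abstract}

\maketitle

\section*{Introduction}

Fraboni and Napier \cite{FN} showed that a projective compact analytic set $Y$ of dimension $q$ in a complex space $X$ has a neighborhood, chosen once and for all, over which every suitable covering of $X$ has a $q$-convex exhaustion function. Fraboni had treated the case in which $X$ is a manifold and the inverse image of $Y$ has no compact irreducible components (see the introduction of \cite{FN}). Results for curves go back to Napier \cite{N} and Col\c toiu \cite{C}, and results for fibers of proper maps to Col\c toiu and V\^aj\^aitu \cite{CV} and Miyazawa \cite{Miy}. The goal of this paper is an elementary proof of the theorem of \cite{FN}, valid for every compact $Y$.

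We use the terminology of \cite{FN}. A function on an open subset of a reduced complex space is \emph{of class $\cSP(q)$}, or \emph{$C^\infty$ strongly $q$-convex}, if near each point it extends, in some local holomorphic embedding, to a $C^\infty$ function whose Levi form has everywhere at most $q-1$ nonpositive eigenvalues. Replacing ``nonpositive'' by ``negative'' gives the weak class $\cW(q)$. Complex spaces are assumed to have countable topology.

We prove the following (Theorem~\ref{general} is a more precise version).

\begin{thm}\label{main}
Every compact analytic subset $Y$ of dimension $q>0$ in a connected reduced complex space $X$ has a neighborhood $\Omega$ with the following property. Let $\Upsilon\colon\wh X\to X$ be a connected covering space. Suppose that a connected analytic subset of $\Upsilon^{-1}(Y)$ of pure dimension $q$ is compact whenever all of its irreducible components are compact. Then $\wh X$ admits a $C^\infty$ exhaustion function $\vphi$ which is of class $\cW(q)$ on $\Upsilon^{-1}(\Omega)$ and of class $\cSP(q)$ on $\Upsilon^{-1}(\Omega)\sm\vphi^{-1}(\N)$.
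\end{thm}

\begin{rmks}
1. For projective $Y$, this is Theorem~0.1 of \cite{FN}, with $\N$ as the discrete set of exceptional values. The stronger Theorem~7.1 of \cite{FN} is recovered in Section~\ref{sec main}, without its Stein hypothesis.

2. In \cite{FN}, a subharmonic function is built on the covering and then extended to a neighborhood by a holomorphic retraction, which is where Stein theory enters. Here the order is reversed. We make \emph{finitely many} bump functions on $X$, each satisfying a trace inequality along $Y$ except on a small set. Since they are finite in number, one neighborhood $\Omega$ serves for all of them. In a covering, we add up their lifts, each new term correcting the failure of earlier ones. The coefficients may be as large as we please, also at singular points. So we need no Stein neighborhoods, no functions with logarithmic poles, and no exhaustion function with a uniform bound on its Levi form. Beyond the basic theory of analytic sets and coverings, we quote only the triangulation theorem and the homogeneity of connected manifolds.

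3. Several ingredients are borrowed. The trace condition is due to Grauert and Riemenschneider \cite{GR}. Pushing the failure of subharmonicity to infinity along chains of bumps is Demailly's method \cite{D} for the theorem of Greene and Wu \cite{GW}; see also \cite{NR}. Adding squares of defining functions, stratum by stratum, is a standard device (cf.\ \cite{O}, \cite{D}, and Lemma~3.2 of \cite{FN}). From \cite{FN} we take the idea of cutting off such a corrected function by a convex function, the separation property in Lemma~\ref{balls}(b), and the form $\vphi=\tau+\alpha$ of the solution.
\end{rmks}

\section{Hermitian metrics and distance in coverings}

In this section we fix notation. Throughout the paper, $X$ is a connected reduced complex space, $q$ is a positive integer, and $Y$ is a compact analytic subset of $X$ of dimension at most $q$. We let $M$ be the set of points at which $Y$ is smooth of dimension $q$. Thus $S=Y\sm M$ is a compact analytic set of dimension less than $q$.

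\subsection*{Hermitian metrics}
A \emph{local model} identifies an open subset of $X$ with an analytic subset of an open set $U'\subset\C^k$. If the components of a holomorphic map $H$ generate its ideal sheaf, then the Zariski tangent space is $T_xX=\ker dH_x$. Likewise, for an analytic set $A\subset X$, the subspace $T_xA\subset T_xX$ is cut out by the differentials of generators of the ideal sheaf of $A$. A \emph{Hermitian metric} on $X$ is a family of inner products on the spaces $T_xX$ which, near each point, is induced by a $C^\infty$ Hermitian metric on the ambient set $U'$ of some local model. Such metrics exist by a partition of unity, and we fix one, $g$.

\subsection*{Distance}
By the triangulation theorem \cite{Gi}, \cite{L}, $X$ is homeomorphic to a locally finite simplicial complex. Hence $X$ has a basis of contractible open sets, and its topology is induced by a length metric. We fix any such length metric, $\dist$; the Hermitian distance used in \cite{FN} is one choice. We write $B(x,r)$ for open balls and $N(A,r)=\{x\mid\dist(x,A)<r\}$, with $\dist(x,\emptyset)=\infty$. Balls are path connected.

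For a connected covering space $\Upsilon\colon\wh X\to X$, a hat denotes inverse image or pullback, as in $\wh Y$, $\wh\Omega$, and $\hat g$. We give $\wh X$ the length metric in which a path is as long as its projection. By path lifting, $\Upsilon$ maps $B(x,r)$ onto $B(\Upsilon(x),r)$, and $\Upsilon^{-1}(N(A,r))=N(\wh A,r)$.

\begin{lem}\label{balls}
For each $\eta>0$ there is a number $r_0=r_0(\eta)>0$ such that, for every connected covering space $\Upsilon\colon\wh X\to X$ and every $y\in\wh Y$:
\begin{enumerate}
\item[(a)] The ball $B(y,r_0)$ is relatively compact, and $\Upsilon$ maps it biholomorphically and isometrically onto $B(\Upsilon(y),r_0)$.
\item[(b)] Some point of $B(y,\eta)$ lies on every irreducible component of $\wh Y$ that meets $B(y,r_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in Y$, choose a contractible open neighborhood $Q_p$, and then $s_p\in(0,\eta)$ so small that $B(p,s_p)\Subset Q_p$ and every irreducible component of $Y\cap Q_p$ meeting $B(p,s_p)$ contains $p$. Choose $r_0$ so that every ball of radius $2r_0$ with center in $Y$ lies in some $B(p,s_p)$.

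Given $y\in\wh Y$, take such a point $p$ for the center $\Upsilon(y)$. The component $Q$ of $\Upsilon^{-1}(Q_p)$ containing $y$ is mapped biholomorphically onto $Q_p$, and it contains the connected set $B(y,2r_0)$. A path of length less than $2r_0$ between points of $B(\Upsilon(y),r_0)$ stays in $B(\Upsilon(y),2r_0)$, so it lifts to $Q$. This gives (a). The point $\hat p\in Q$ over $p$ is as required in (b); we have $\dist(y,\hat p)<s_p$ because $B(\hat p,s_p)\subset Q$ is mapped onto $B(p,s_p)$.
\end{proof}

\section{Traces of the Levi form}

The definitions and lemmas of this section apply equally to $(\wh X,\hat g)$. A \emph{$q$-plane} is a complex linear subspace of dimension $q$.

A real function $f$ on an open subset of $X$ is $C^\infty$ if near each point it has a \emph{presentation} $f=f'\circ\Phi$, with $\Phi$ a holomorphic map into some $\C^k$ and $f'$ of class $C^\infty$. The Levi form of $f'$ pulls back to a Hermitian form $L$ on $T_xX$. At a singular point, $L$ may depend on the presentation, so we set
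\[
\Lambda f(x)=\sup_{\text{presentations near }x}\ \min\{\tr_g(L|_E)\mid E\text{ a $q$-plane in }T_xX\},
\]
where $\min\emptyset=+\infty$. We also fix a convex $C^\infty$ function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$.

\begin{lem}\label{Lambda}
Let $f$ and $h$ be $C^\infty$ functions.
\begin{enumerate}
\item[(a)] The function $\Lambda f$ is lower semicontinuous, with values in $(-\infty,\infty]$.
\item[(b)] We have $\Lambda(f+h)\geq\Lambda f+\Lambda h$, $\Lambda 0\geq0$, and $\Lambda(cf+c')=c\Lambda f$ for constants $c>0$ and $c'\in\R$.
\item[(c)] If $\Lambda f(x)>0$, then $\Lambda(\chi(f))(x)\geq0$, and the inequality is strict if $f(x)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In a local model, the pairs $(x,E)$ with $E\subset T_xX$ form a closed subset of the product of $U'$ with a compact Grassmannian. For a fixed presentation, the trace is continuous on this set, so its minimum over $E$ is lower semicontinuous in $x$. Taking the supremum gives (a). Presentations of $f$ and $h$ by maps $\Phi$ and $\Psi$ give a presentation of $f+h$ by $(\Phi,\Psi)$, and the forms add. The rest of (b) is clear. Part (c) follows from the formula
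\begin{equation}\label{chain}
\mathcal L(\chi(f'))=\chi'(f')\,\mathcal L(f')+\chi''(f')\,|\partial f'|^2
\end{equation}
for the Levi form $\mathcal L$.
\end{proof}

In particular, on a compact set, $\Lambda f$ is bounded below; and if $\Lambda h>0$ there, then $\Lambda(f+ch)$ exceeds any given bound there once $c$ is large.

\begin{defn}
A function $u$ is \emph{admissible at $x$} if, near $x$, it is a finite (possibly empty) sum $\sum c_j\chi(v_j)$ with constants $c_j>0$ and $C^\infty$ functions $v_j$ satisfying $\Lambda v_j(x)>0$.
\end{defn}

For example, $\chi(v)$ is admissible at $x$ if $v(x)<0$ or $\Lambda v(x)>0$. Admissibility is an open condition on $x$, and it is preserved by locally finite sums with positive coefficients. By Lemma~\ref{Lambda},
\begin{equation}\label{adm}
u\text{ admissible at }x\ \Longrightarrow\ \Lambda u(x)\geq0,\text{ and }\Lambda u(x)>0\text{ if }u(x)>0.
\end{equation}

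\begin{lem}\label{linear}
Let $L$ and $R$ be Hermitian forms on a finite-dimensional Hermitian vector space, with $R\geq0$. If $L$ has positive trace on every $q$-plane in $\ker R$, then for all large $C$ the form $L+CR$ has positive trace on every $q$-plane.
\end{lem}

\begin{proof}
The $q$-planes on which $L$ has nonpositive trace form a compact set, and $R$ has positive trace on each of them.
\end{proof}

Following \cite{FN}, we say that $f$ is \emph{of class $\cSP(g,q)$} (respectively, $\cW(g,q)$) on an open set if the following holds for every analytic subset $A$ of an open subset of it, every local model of $A$, and every ambient Hermitian metric $g'$ inducing $g$ on $A$: near each point, $f|_A$ extends to a $C^\infty$ function whose Levi form has positive (respectively, nonnegative) $g'$-trace on every $q$-plane. The sum of the $q$ smallest eigenvalues is then positive (respectively, nonnegative). Hence $\cSP(g,q)\subset\cSP(q)$ and $\cW(g,q)\subset\cW(q)$.

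\begin{lem}\label{classes}
A $C^\infty$ function $f$ is of class $\cSP(g,q)$ on the open set $\{\Lambda f>0\}$, and of class $\cW(g,q)$ on the open set where it is admissible.
\end{lem}

\begin{proof}
Let $A\subset U'$ and $g'$ be as above, and let $x\in A$ with $\Lambda f(x)>0$. Choose a presentation $f'\circ\Phi$ whose form has positive trace on all $q$-planes in $T_xX$. Near $x$ in $U'$, extend $\Phi|_A$ to a holomorphic map $\Phi'$, and let the components of $H$ generate the ideal sheaf of $A$. The Levi form of $|H|^2$ at $x$ is semipositive with kernel $T_xA$. By Lemma~\ref{linear}, for large $C$, the extension $f'\circ\Phi'+C|H|^2$ of $f|_A$ has positive traces at $x$, and hence near $x$. For the second claim, extend each $v_j$ in this way and apply \eqref{chain}.
\end{proof}

\section{Bump functions on the base}

In this section we produce two kinds of bump functions on $X$. The first will be used near $S$, and the second will move a failure of convexity from one place in $M$ to another.

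\begin{prop}\label{bumps}
Let $O$ be an open subset of $X$.
\begin{enumerate}
\item[(a)] For each compact set $K\subset O$, there is a nonnegative function $\beta\in C_c^\infty(O)$ which is positive on $K$ and admissible at every point of $S$.
\item[(b)] Suppose that $W=O\cap Y$ is a connected subset of $M$. For each compact set $K\subset W$ and each nonempty open subset $D$ of $W$, there is a nonnegative function $u\in C_c^\infty(O)$ which is positive on $K$ and admissible at every point of $Y\sm D$.
\end{enumerate}
\end{prop}

\begin{lem}\label{correct}
Let $A\subset X$ be a compact analytic set, $K\subset A$ a compact set, $f\in C^\infty(X)$, and $\eta>0$. Suppose that at each $x\in K$, either $\Lambda f(x)>0$, or $A$ is smooth at $x$ and the Levi form of $f|_A$ has positive trace on every $q$-plane in $T_xA$. Then there is a function $v\in C^\infty(X)$ with $v=f$ on $A$, $|v-f|<\eta$ on $X$, and $\Lambda v>0$ on $K$.
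\end{lem}

\begin{proof}
Cover $A$ by finitely many open sets $U_j$ on which its ideal sheaf is generated by the components of a holomorphic map $H_j$. Choose nonnegative functions $\zeta_j\in C_c^\infty(U_j)$ with $\sum\zeta_j>0$ on $A$, and set $\rho=\sum\zeta_j|H_j|^2$. At a point $x\in A$ the maps $H_j$ vanish, so $\rho$ has a presentation with the form $\sum\zeta_j(x)|dH_j|^2$. This form is semipositive with kernel $T_xA$.

In particular, $\Lambda\rho\geq0$ on $A$, so the relatively open sets
\[
\{x\in K\mid\Lambda(f+C\rho)(x)>0\},\qquad C\geq0,
\]
increase with $C$. They cover $K$, by hypothesis and Lemma~\ref{linear}. So one of them is all of $K$. For this $C$, take $v=f+C\zeta\rho$, where $\zeta\colon X\to[0,1]$ is $C^\infty$, equals $1$ near $A$, and is supported in $\{C\rho<\eta\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bumps}]
(a) If $A$ is a compact analytic set of dimension less than $q$, then every $f\in C^\infty(X)$ is a uniform limit of functions $v$ with $\Lambda v>0$ on $A$. Indeed, by induction on the dimension, we may first approximate $f$ so that $\Lambda f>0$ on $A_{\rm sing}$. Lemma~\ref{correct} then applies to all of $A$, since the tangent space at a smooth point of $A$ contains no $q$-plane.

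Now choose $f$ equal to $1$ on $K$ and to $-1$ outside a compact subset of $O$. Choose $v$ with $|v-f|<1$ on $X$ and $\Lambda v>0$ on $S$, and set $\beta=\chi(v)$.

(b) Taking a finite sum, we see that it suffices to make $u$ positive at one given point $a\in W$. Fix $b\in D$. There is a function $h\in C_c^\infty(W)$ with $h(a)>1$ and with no critical point other than $b$ in $\{h>0\}$. To see this, start with a radial bump in a coordinate ball centered at $b$, with value $2$ at $b$. If $a\neq b$, compose it with a compactly supported diffeomorphism of $W\sm\{b\}$ that carries $a$ close to $b$. This is possible because $W\sm\{b\}$ is connected, and the compactly supported diffeomorphisms of a connected manifold act transitively \cite[\S4]{Mil}.

Since $W$ is a closed submanifold of $O$, we may extend $h$ to a function in $C_c^\infty(O)$. Set $f=e^{\lambda(h-1)}-1$ with $\lambda\geq1$. On $W$, the trace $\Delta$ of the Levi form satisfies
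\[
\Delta f=\lambda e^{\lambda(h-1)}\bigl(\Delta h+\lambda|\partial h|_g^2\bigr).
\]
For large $\lambda$, this is positive on the compact subset $K'=\{x\in Y\sm D\mid h(x)\geq1\}$ of $W$. Lemma~\ref{correct} gives a function $v$ with $v=f$ on $Y$, $|v-f|<1/2$ on $X$, and $\Lambda v>0$ on $K'$. We have $v(a)>0$, and $v<0$ both outside $\supp h$ and on $Y\sm(D\cup K')$. So $u=\chi(v)$ is as required.
\end{proof}

\section{A function on a uniform neighborhood}

The goal of this section is the following.

\begin{prop}\label{key}
For each $\epsilon>0$ there are a number $\delta\in(0,\epsilon)$ and a neighborhood $\Omega$ of $Y$ with the following property. Let $\Upsilon\colon\wh X\to X$ be a connected covering space, let $Z$ be a union of irreducible components of $\wh Y$ that includes all the compact ones of dimension $q$, and let $\theta$ be a positive continuous function on $\wh X$. Then there is a nonnegative function $\alpha\in C^\infty(\wh X)$ such that:
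\begin{enumerate}
\item[(i)] $\alpha=0$ on $N(Z,\delta)$;
\item[(ii)] at each point of $\wh\Omega$, either $\Lambda\alpha>0$ or $\alpha$ is admissible; and
\item[(iii)] $\Lambda\alpha>\theta$ on $\wh\Omega\sm N(Z,\epsilon)$.
\end{enumerate}
\end{prop}

The lifted bumps will be added in the order given by the next lemma.

\begin{lem}\label{graph}
The vertices of a nonempty, countable, locally finite graph with no finite connected component can be listed in a sequence, without repetition, so that each vertex is adjacent to a later one.
\end{lem}

\begin{proof}
Removing a vertex $a$ breaks its component into finitely many pieces, at least one of which is infinite. List the vertices of the finite pieces in order of decreasing distance from $a$, and then list $a$. Each listed vertex other than $a$ has a neighbor nearer to $a$, which comes later, and $a$ has a neighbor not yet listed. The remaining graph again has no finite component. Repeat, always taking for $a$ the first remaining vertex in some fixed enumeration.
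\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
\textbf{Choices in $X$.}
Fix $r>0$ with $4r\leq\epsilon$ and $8r\leq r_0(1)$, and a finite set $P\subset Y$ with $Y\subset N(P,r)$. For $p\in P$, Proposition~\ref{bumps}(a) gives a nonnegative function $\beta_p\in C_c^\infty(B(p,2r))$ which is positive on $\overline{B(p,r)}$ and admissible on $S$. Let $V$ be a compact neighborhood of $S$ on which every $\beta_p$ is admissible.

A \emph{branch at $p\in P$} is a connected component of $M\cap B(p,2r)$ that meets $B(p,r)$; branches at different points are counted as different. The branches are open in $Y$ and cover $M$. They are finite in number, because the irreducible components of $Y\cap B(p,2r)$ form a locally finite family and $\overline{B(p,r)}$ is compact. In each branch $W$, choose a compact set $J_W$ with nonempty interior in $W$, in such a way that these sets cover the compact set $Y\sm\inter V\subset M$.

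Suppose that a branch $W$ at $p$ meets a branch $W'$. Then $W\cup W'$ is a connected subset of $B(p,6r)$. Apply Proposition~\ref{bumps}(b) to the open set obtained from $B(p,6r)$ by removing $Y\sm(W\cup W')$. We get a nonnegative function $u_{WW'}\in C_c^\infty(B(p,6r))$ which is positive on $J_W$ and admissible on $Y\sm J_{W'}$, and whose support misses $Y\sm(W\cup W')$.

There are only finitely many functions $u_{WW'}$, so we may now choose, in turn:
\begin{itemize}
\item a number $\delta\in(0,r)$ which, for each pair, is smaller than the distance from $\supp u_{WW'}$ to $Y\sm(W\cup W')$;
\item for each branch $W$ at $p$, a compact neighborhood $K_W$ of $J_W$ in $X$, contained in $B(p,2r)\cap N(W,r)$, on which all the functions $u_{WW'}$ are positive;
\item an open neighborhood $\Omega$ of $Y$, contained in $N(P,r)$ and in $V\cup\bigcup_WK_W$, such that each $u_{WW'}$ is admissible on $\overline\Omega\sm\inter K_{W'}$.
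\end{itemize}

\textbf{Lifting.}
Let $\Upsilon$, $Z$, and $\theta$ be given. For $\hat p\in\wh P$ over $p$, Lemma~\ref{balls}(a) identifies $B(\hat p,8r)$ with $B(p,8r)$. We copy into $B(\hat p,8r)$ the function $\beta_p$, the branches $W$ at $p$, and the corresponding $K_W$ and $u_{WW'}$, extending functions by zero. The balls $B(\hat p,8r)$ over a given $p$ are disjoint sheets of the covering. So the balls $B(\hat p,7r)$ form a locally finite family, and so do the copied sets and supports.

The lifted branches are connected, relatively compact in $\wh X$, and form an open cover of $\wh M$. Each one either lies in $Z$ or misses $Z$. Let $G$ be the graph whose vertices are the lifted branches missing $Z$, two of them being adjacent if they meet. It is countable and locally finite. A vertex lies in a connected component of $\wh M$ whose closure is a $q$-dimensional irreducible component of $\wh Y$ not contained in $Z$, and this closure is therefore noncompact. The lifted branches that cover this component of $\wh M$ thus form an infinite connected subgraph. By Lemma~\ref{graph}, we may list the vertices as $W_1,W_2,\dots$ so that each $W_n$ meets $W_{\sigma(n)}$ for some $\sigma(n)>n$. (If $G$ is empty, so is the list.)

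Let $W_n$ be the copy of $W$ at $\hat p$, and let $W_{\sigma(n)}$ be a copy of $W'$. Write $K_n$ and $u_n$ for the copies of $K_W$ and $u_{WW'}$ at $\hat p$. The sets $W_{\sigma(n)}$ and $K_{\sigma(n)}$ lie in $B(\hat p,6r)$, so they correspond to $W'$ and $K_{W'}$ under our identification of $B(\hat p,8r)$ with $B(p,8r)$. Hence
\begin{equation}\label{un}
u_n>0\text{ on }K_n,\qquad u_n\text{ is admissible on }\Upsilon^{-1}(\overline\Omega)\sm\inter K_{\sigma(n)}.
\end{equation}
Moreover, a point of $\wh Y$ at distance less than $\delta$ from $\supp u_n$ lies in $W_n\cup W_{\sigma(n)}$, which misses $Z$. So $u_n=0$ on $N(Z,\delta)$.

\textbf{Choice of coefficients.}
Let $\beta_{\hat p}$ be the copy of $\beta_p$ at $\hat p$. By \eqref{adm}, we have $\Lambda\beta_{\hat p}>0$ on the compact set $\wh V\cap\overline{B(\hat p,r)}$. Choose $a_{\hat p}>0$ with $a_{\hat p}\Lambda\beta_{\hat p}>\theta$ on this set, and put
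\[
\alpha_0=\sum_{\hat p\in\wh P,\ \dist(\hat p,Z)\geq3r}a_{\hat p}\,\beta_{\hat p}.
\]
Then $\alpha_0$ vanishes on $N(Z,r)$ and is admissible on $\wh V$. Each point of $\wh\Omega\sm N(Z,\epsilon)$ lies in a ball $B(\hat p,r)$ whose center occurs in the sum, so
\begin{equation}\label{a0}
\Lambda\alpha_0>\theta\quad\text{on }\wh V\cap\wh\Omega\sm N(Z,\epsilon).
\end{equation}
By \eqref{un} and \eqref{adm}, $\Lambda u_n>0$ on the compact set $\Upsilon^{-1}(\overline\Omega)\cap K_n\sm\inter K_{\sigma(n)}$. We may therefore choose $c_1,c_2,\ldots>0$ one after another so that $\alpha_n=\alpha_{n-1}+c_nu_n$ satisfies
\begin{equation}\label{an}
\Lambda\alpha_n>\theta\quad\text{on }\wh\Omega\cap K_n\sm K_{\sigma(n)}.
\end{equation}
The locally finite sum $\alpha=\alpha_0+\sum c_nu_n$ is nonnegative and $C^\infty$, and it satisfies~(i).

\textbf{Verification of (ii) and (iii).}
Let $x\in\wh\Omega$. Suppose first that $x$ lies in some $K_n$, and take the largest such $n$. Then $x\notin K_{\sigma(m)}$ for all $m\geq n$, because $\sigma(m)>n$. So $\Lambda\alpha_n(x)>\theta(x)$ by \eqref{an}, and every $u_m$ with $m>n$ is admissible at $x$ by \eqref{un}. Hence $\Lambda\alpha(x)>\theta(x)>0$.

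Suppose now that $x$ lies in no $K_n$. Then every $u_n$ is admissible at $x$. Either $x\in\wh V$, or $x$ lies in the copy of $K_W$ belonging to a lifted branch contained in $Z$, and then $x\in N(Z,r)$. In both cases $\alpha_0$ is admissible at $x$, and hence so is $\alpha$. If $x\notin N(Z,\epsilon)$, then $x\in\wh V$, and \eqref{a0} gives $\Lambda\alpha(x)\geq\Lambda\alpha_0(x)>\theta(x)$.
\end{proof}

\section{The main result}\label{sec main}

Theorem~\ref{main} will follow from the next statement, in which $X$, $g$, $\dist$, and $Y$ are as in Section~1.

\begin{thm}\label{general}
For each $\epsilon>0$ there are a number $\delta>0$ and a neighborhood $\Omega$ of $Y$ with the following property. Let $\Upsilon\colon\wh X\to X$ be a connected covering space. Let $Z$ be a union of irreducible components of $\wh Y$ that includes all the compact ones of dimension $q$, and assume that the connected components of $Z$ are compact. Let $F\subset\R$ be unbounded above, and let $\theta$ be a positive continuous function on $\wh X$. Then there is a $C^\infty$ exhaustion function $\vphi>\theta$ on $\wh X$ such that:
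\begin{enumerate}
\item[(i)] $\vphi$ is locally constant on $N(Z,\delta)$, and $\vphi(Z)\subset F$;
\item[(ii)] $\vphi$ is of class $\cW(\hat g,q)$ on $\wh\Omega$;
\item[(iii)] $\vphi$ is of class $\cSP(\hat g,q)$ on $\{x\in\wh\Omega\mid\vphi(x)\notin\vphi(Z)\}$; and
\item[(iv)] $\Lambda\vphi>\theta$ on $\wh\Omega\sm N(Z,\epsilon)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $5\epsilon\leq r_0(1)$. Take $\delta$ and $\Omega$ from Proposition~\ref{key}. By Lemma~\ref{balls}, the connected components $Z_j$ of $Z$ are at distance at least $5\epsilon$ from one another, and the sets $N(Z_j,2\epsilon)$ are relatively compact. These sets are therefore disjoint and form a locally finite family.

Choose any $C^\infty$ exhaustion function $\tau_0>\theta$ on $\wh X$. For each $j$, choose a number $t_j\in F$ with $t_j\geq\tau_0$ on $N(Z_j,2\epsilon)$, and a nonnegative function $\zeta_j\in C_c^\infty(N(Z_j,2\epsilon))$ equal to $1$ on $N(Z_j,\epsilon)$. Then
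\[
\tau=\tau_0+\sum_j\zeta_j\cdot(t_j-\tau_0)\geq\tau_0
\]
is an exhaustion function equal to $t_j$ on $N(Z_j,\epsilon)$. Since $\Lambda\tau$ is locally bounded below, there is a positive continuous function $\theta'$ with $\theta'+\Lambda\tau\geq\theta$. Let $\alpha$ be given by Proposition~\ref{key} for $\theta'$, and set
\[
\vphi=\tau+\alpha.
\]

This is an exhaustion function greater than $\theta$, and it satisfies (i) and (iv). By Lemma~\ref{classes}, (iv) gives (ii) and (iii) near each point of $\wh\Omega\sm N(Z,\epsilon)$. Near a point $x\in\wh\Omega\cap N(Z_j,\epsilon)$ we have $\vphi=t_j+\alpha$, so Proposition~\ref{key}(ii) and Lemma~\ref{classes} give (ii). If also $\vphi(x)\neq t_j$, then $\alpha(x)>0$. Hence $\Lambda\alpha(x)>0$ by Proposition~\ref{key}(ii) and \eqref{adm}, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Omega$ from Theorem~\ref{general} with $\epsilon=1$. Given a covering, let $Z$ be the union of the compact $q$-dimensional irreducible components of $\wh Y$. Each connected component of $Z$ is analytic of pure dimension $q$ and has only compact irreducible components, so it is compact by hypothesis. Now apply Theorem~\ref{general} with $F=\N$ and $\theta=1$.
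\end{proof}

We close by putting Theorem~\ref{general} in the form of Theorem~7.1 of \cite{FN}.

\begin{cor}\label{FNform}
For $\nu=1,\dots,m$, let $D_\nu\Subset X$ be open and let $\rho_\nu$ be $C^\infty$ near $\overline{D_\nu}$. Let $\delta_2>0$. For every sufficiently small $\delta_1>0$, there is a neighborhood $\Omega$ of $Y$ such that, for all $\Upsilon$, $Z$, $F$, and $\theta$ as in Theorem~\ref{general}, there is a $C^\infty$ exhaustion function $\vphi>\theta$ on $\wh X$ which satisfies {\rm(ii)} and {\rm(iii)} of that theorem, as well as the following:
\begin{enumerate}
\item[(a)] $\vphi$ is locally constant on $N(Z,\delta_1)$, where its set of values is $\vphi(Z)\subset F$.
\item[(b)] $\vphi-\hat\rho_\nu$ is of class $\cSP(\hat g,q)$ near each point of $\wh D_\nu\cap\wh\Omega$ that lies outside $N(Z,\delta_2)$ or outside $N(\wh S,\delta_2)\cup N(Z,\delta_1)$.
\end{enumerate}
\end{cor}

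\begin{proof}
Choose $\epsilon\leq\delta_2/2$ with $2\epsilon\leq r_0(\delta_2/2)$, and take $\delta$ and $\Omega$ from Theorem~\ref{general}. Let $\delta_1\leq\min(\delta,\epsilon)$, and replace $\Omega$ by $\Omega\cap N(Y,\delta_1)$. Increase $\theta$ so that $\theta+\Lambda(-\hat\rho_\nu)\geq0$ on $\wh D_\nu$ for each $\nu$. The resulting $\vphi$ satisfies (a), since balls are connected, and $\Lambda(\vphi-\hat\rho_\nu)>0$ on $\wh D_\nu\cap\wh\Omega\sm N(Z,\epsilon)$.

For (b), it remains to check that each $x\in\wh\Omega\cap N(Z,\epsilon)$ lies in $N(\wh S,\delta_2)\cup N(Z,\delta_1)$. Choose $y\in\wh Y$ with $\dist(x,y)<\delta_1$. If $y\in Z$, we are done. Otherwise $B(y,2\epsilon)$ meets two distinct irreducible components of $\wh Y$. By Lemma~\ref{balls}(b) they have a common point in $B(y,\delta_2/2)$. This point lies in $\wh S$, so $\dist(x,\wh S)<\delta_2$.
\end{proof}

\begin{rmk}
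In Theorem~7.1 of \cite{FN}, the values on $Z$ must lie in $F\sm N(E,\eta)$, where the points of $E\subset\R$ are at least $4\eta$ apart and $[0,\infty)\subset N(F,\eta)$. This set is unbounded above, since there are arbitrarily large numbers at distance at least $2\eta$ from $E$. Apply Corollary~\ref{FNform} to it, using the Hermitian distance and noting that the set called $S$ in \cite{FN} contains ours. Conclusion (i) of that theorem then follows from (a), its conclusions (iv) and (v) from (b), and its conclusion (vi) from $\vphi>\theta$. Its conclusions (ii), (iii), (vii), and (viii) follow from (ii) and (iii) above. The Stein hypothesis, the set $C$, and the constants $\delta_3$ and $\delta_4$ of \cite{FN} are not needed.
\end{rmk}

\end{document}
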